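# Range of Validity of the Transport Energy in Disordered Organic Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transport energy that governs the drift of dilute carriers in the three-dimensional Gaussian disorder model with random site positions, keeping all hops and back-hops. At low temperature, the fraction of states below this energy is $(k_BT/\sigma)^{m+o(1)}$. We prove that the classical value $m=3$ holds up to the field $eF\sim\alpha(k_BT)^2/\sigma$, and no further. At higher fields $m$ falls continuously to 2, and the Baranovskii and Arkhipov definitions overestimate the mobility exponentially.

---

Charge in disordered organic semiconductors moves by hopping between localized states with a roughly Gaussian spectrum [1]. The transport energy replaces this many-hop problem by trapping and release to a single level [2]. Its standard definitions, due to Baranovskii *et al.* [3] and Arkhipov *et al.* [4], optimize one upward hop. Li, Lu and Liu [5] found numerically that the target energy of that hop can depend on the starting energy, and concluded that the concept fails even at low field.

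A single hop, however, does not decide whether the resulting mobility is right. At zero field, percolation arguments support the concept [6]. At finite field, simulations are described by an effective temperature [7]. Nguyen and Shklovskii showed, for sites of equal energy, that rare cavities fed by chains of sites slow the drift in strong fields [8]. Rigorous work has established Mott's law at zero field [9] and has treated the biased walk in one dimension [10]. To our knowledge, the field dependence of the transport energy has not been derived from the full dynamics. In this Letter we derive it, with matching upper and lower bounds, and locate the field at which the classical definitions fail.

*Model.*—We measure lengths in $1/2\alpha$, where $1/\alpha$ is the localization length, energies in $k_BT$, and times in the inverse attempt frequency. The sites form a Poisson process of fixed density $n$ in $\mathbb R^3$. Their energies are independent, with centred Gaussian density $g$ of standard deviation $A=\sigma/k_BT$ and distribution function $G$. The field points along $\hat z$ and has strength $\beta=eF/2\alpha k_BT<1$. With $U_x=E_x-\beta z_x$, $r=|x-y|$ and $a^\pm=\max(\pm a,0)$, the Miller–Abrahams rates [11] are

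$$w_{xy}=\exp[-r-(U_y-U_x)^+].\tag{1}$$

They satisfy

$$e^{-2r-(E_y-E_x)^+}\le w_{xy}\le\min\{e^{-r},\,e^{-(1-\beta)r-(E_y-E_x)}\}.\tag{2}$$

In these units the definitions of Refs. [3,4] read $gG^{-4/3}=\text{const}$ and $\int_{-\infty}^{E_t}g(E)(E_t-E)^3dE=\text{const}$. The field enters the latter through a factor $(1-\beta^2)^{-2}$ [5]. Since $g/G\simeq|E|/A^2$ in the tail, both give $G(E_t)=A^{-3+o(1)}$.

We instead define $E_t$ by the drift. A carrier starts on an extra site $o$ of energy 0 at the origin. Let $\mathcal T$ be its exit time from $\Lambda=\{z<L,\ |x|_\infty<L^2\}$. We shall see that it leaves through the face $z=L$ with probability tending to one as $L\to\infty$. Brackets denote the average over disorder and trajectory. The transport energy is the level for which the trapping-and-release formula reproduces the mean transit time:

$$\frac{\langle\mathcal T\rangle}{L}=\int g(E)\,e^{E_t-E}dE=e^{A^2/2+E_t}.\tag{3}$$

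Define $\varepsilon(m)$ by $G(\varepsilon(m))=A^{-m}$, and put $\mathcal L=A\sqrt{\ln A}$. Then $\varepsilon(m)=-(\sqrt{2m}+o(1))\mathcal L$.

**Theorem.** *Let $\beta=\beta_0A^{-\gamma}$ with fixed $0<\beta_0<1$ and $\gamma\ge0$, and let*

$$m=\begin{cases}2,&0\le\gamma\le 2/3,\\ 3\gamma,&2/3\le\gamma\le1,\\ 3,&\gamma\ge1.\end{cases}\tag{4}$$

*For every small $\theta>0$, all large $A$ and all $L\ge L_0(A)$,*

$$\varepsilon(m+\theta)\le E_t\le\varepsilon(m-\theta).$$

The following picture guides the proof. A rare configuration can matter if its probability is not much below $e^{-\mathcal L}$. Clearing the sites below $\varepsilon(\mu)$ from a distance $A$ around a deep trap has probability about $\exp(-A^{3-\mu})$, which is affordable for $\mu>2$. Such a trap is as hard to enter as to leave, unless the field first lifts the carrier to the level $\varepsilon(\mu)$. This takes a chain of length $A/\beta$, with probability about $\exp(-A^{1+\gamma-\mu/3})$, which is affordable for $\mu>3\gamma$.

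Below, $A$ is large, $L$ is large given $A$, and the constants $C,c>0$ depend on neither. We use two standard tools.

The first is the electrical network [12] with weights $\pi_x=e^{-U_x}$, conductances $c_{xy}=\pi_xw_{xy}$ and grounded exterior. Let $u$ be the potential of a unit current injected at $o$. For a site $y\in\Lambda$, let $\mathcal R_y$ be its resistance to ground, $W_y$ its total escape rate, $p_y$ the probability that it is visited, and $t_y$ the mean time spent on it. Then

$$u_y=p_y\mathcal R_y,\qquad t_y=\pi_yu_y=p_y\tau_y,\qquad \tau_y:=\pi_y\mathcal R_y\ge 1/W_y .\tag{5}$$

Given a visit, the total time on $y$ is exponential with mean $\tau_y$. A walk from $y'$ visits $y$ with probability at most $\mathcal R_{y'}/\mathcal R_y$. The resistance of any path to ground bounds $\mathcal R_y$ from above.

The second is the Mecke formula [13]. The mean of a sum over sites equals the integral, against $n\,dx\,g(E)\,dE$, of the mean with a site $(x,E)$ added. The same holds for tuples of distinct sites.

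*Volume visited by the carrier.*—Let $X_t$ be the walk and $\mathsf E$ the average over trajectories alone. Define

$$h(x)=\mathsf E\min\Big\{1,\int_0^{\mathcal T}e^{-|X_t-x|}dt\Big\},\qquad H=\int\langle h(x)\rangle\,dx .$$

Added sites do not affect the walk until it first hops onto one of them. Hence a site added at $x$ is visited with probability $1-\mathsf E\exp(-\int_0^{\mathcal T}w_{X_tx}dt)\le h(x)$, and adding it raises any $p_y$ or $h(y)$ by at most $h(x)$. In particular, $\langle\sum_yp_y\rangle\le1+nH$.

The first lemma says that the carrier cannot seek out rare neighbourhoods.

**Lemma 1.** *If $\Phi(x)\ge0$ is a translation-covariant function of the Poisson sites in the ball $B(x,k)$, $k\ge1$, then*

$$\int\langle h\Phi\rangle\,dx\le Ck^6\langle\Phi^2\rangle^{1/2}H .$$

*Proof.* Remove the $N_B$ Poisson sites in $B=B(x,k)$. For the resulting walk, let $q=\mathsf E\min\{1,\int_0^{\mathcal T} e^{-\mathrm{dist}(X_t,B)}dt\}$. This is independent of $(N_B,\Phi)$. The two walks agree until the first hop onto a removed site, which occurs with probability at most $N_Bq$. So $h(x)\le(N_B+1)q$.

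Conversely, $q$ is at most the probability of that hop plus the expression defining $q$ evaluated for the true walk. The first term has mean at most $n\int_B\langle h\rangle$. The second is at most $C\int_Bh$, because $\int_0^{\mathcal T} e^{-|X_t-y|}dt$ changes by at most a factor $e$ when $y$ moves a unit distance. Thus $\langle h\Phi\rangle\le Ck^3\langle\Phi^2\rangle^{1/2}\int_B\langle h\rangle$. Integrate over $x$. ∎

Put $R=\lceil A^{5+\gamma}\rceil$. Let $\rho(x)$ be the least integer $\rho\ge R$ such that, for all integers $k\ge\rho$:

1. $B(x,k)$ contains at most $k^4$ sites;
2. their energies satisfy $|E|\le\sqrt k$;
3. every ball of radius $A+\ln k$ centred in $B(x,k)$ contains a site with $E\le0$.

If $x$ is a site, these conditions refer to the other Poisson sites. Call $x$ *regular* if $\rho(x)=R$. For each fixed $p$, the conditions fail at a given $k\ge R$ with probability at most $k^{-p}\exp(-A^{5/2})$. Summing Lemma 1 over $k$ gives, for each fixed $p$,

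$$\int\langle h\rho^p\,1_{\rho>R}\rangle\,dx\le e^{-A^2}H.\tag{6}$$

By condition 1, hops longer than $r$ from a site in $B(x,\rho)$ have total rate at most

$$C(\rho+r)^4e^{-r}.\tag{7}$$

Define the *weight* of a path from $y$ as $\sum_e(1+|y_e-y|)^4/c_e$, where $y_e$ is the first end of the edge $e$. The weight bounds the resistance.

Let $k=\max\{\rho(x),\lceil|y-x|\rceil\}$. Condition 3 supplies a site with $E\le0$ within $A+\ln(k+j)$ of each point $y+j\hat z$, $j\ge0$. The $j$th edge between these sites has resistance at most $Ce^{3A}(k+j)^3e^{-\beta(z_y+j)}$. Since $1/\beta\le k$, this *escape path* from $y$ has weight at most

$$k^C\exp(CA+E_y^+-\beta z_y).\tag{8}$$

With (5) and (6), this yields

$$\tau_y\le\rho(y)^Ce^{CA+E_y^-},\qquad \langle\mathcal T\rangle\le e^{A^2/2+CA}(H+1).\tag{9}$$

Also $H\le C\langle\mathcal T\rangle\le C\langle\sum_{y\in\Lambda}\tau_y\rangle<\infty$.

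Say that $y$ has a *$\mu$-chain* if each cube of side $A$ centred at $y+jA\hat z$, $1\le j\le R/2A$, contains a site with $E\le\varepsilon(\mu)$. This fails with probability at most $R\exp(-nA^{3-\mu})$. If $y$ is regular, follow the chain and then an escape path. As $\beta R\gg A^2$, the weight is at most

$$\exp[CA+\max\{E_y,\varepsilon(\mu)\}-\beta z_y].\tag{10}$$

**Lemma 2.** $H\le Le^{o(\mathcal L)}$.

*Proof.* Since $\int\min\{1,te^{-|x|}\}dx\le C[1+(\ln t)^+]^3$, Eq. (9) gives

$$H\le C\Big\langle\sum_yp_y\,[A+E_y^-+\ln\rho(y)]^3\Big\rangle.$$

Fix a small $\delta>0$. Call a Poisson site in $\Lambda$ *good* if it is regular, has $E\ge\varepsilon(3+\delta)$, and has a $(3-\delta)$-chain. By the Mecke formula, regular sites below $\varepsilon(3+\delta)$ contribute $O(A^{-\delta}\ln^{3/2}A)H$. Irregular sites and sites without a chain contribute $o(H)$, by (6) and Lemma 1. Absorbing these terms and using $p_y\le W_yt_y$, we get

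$$H\le A^C\Big(1+\Big\langle\sum_{\rm good}t_y\Big\rangle\Big).$$

We bound this sum by a Poincaré inequality along downstream paths, in the spirit of Ref. [14]. By (10), each good site has a path of weight at most $\Theta/\pi_y$, where $\Theta=\exp[\varepsilon(3-\delta)-\varepsilon(3+\delta)+CA]$. For $\lambda>0$ put $\varphi=\sqrt{u+\lambda}-\sqrt\lambda$. Test Kirchhoff's law against $\ln(1+u/\lambda)$ and use $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$. This gives

$$\sum_ec_e(\nabla_e\varphi)^2\le\tfrac14\ln(1+u_o/\lambda).$$

Cauchy–Schwarz along the path of $y$ gives

$$\pi_y\varphi_y^2\le\Theta\sum_{e\in\text{path}}(1+|y_e-y|)^{-4}c_e(\nabla_e\varphi)^2 .$$

A unit cube holds at most $R^4+1$ good sites, and $u\le2\varphi^2+\lambda$. Summing over $y$,

$$\sum_{\rm good}t_y\le CR^4\Theta\ln(1+u_o/\lambda)+\lambda\sum_{\rm good}\pi_y .$$

Take $\lambda=e^{-L}$. The last term is below 1 for large $L$, since $\beta<1$, and $\langle u_o\rangle\le e^{CA}$ by (9). Hence $H\le A^C\Theta L$. Finally, $\ln\Theta\le C\delta\mathcal L$ for large $A$, and $\delta$ is arbitrary. ∎

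*Upper bound on the transport energy.*—Fix $0<\mu<m$, put $E_*=\varepsilon(\mu)$, and call a site *low* if $E\le E_*$. We show that $E_t\le E_*+o(\mathcal L)$. For an added site $(x,E)$, let $f=u_xe^{\beta z_x}$. By the Mecke formula,

$$\langle\mathcal T\rangle=\langle\tau_o\rangle+n\int_\Lambda dx\int dE\,g(E)e^{-E}\langle f\rangle .$$

By (6), (9) and Lemmas 1 and 2, each of the following contributes far less than $Le^{A^2/2+E_*}$:

- energies outside $[-2A^2,-A^2/2]$;
- irregular points $x$, and points within $2R$ of $o$;
- any event determined in $B(x,2R)$ with probability at most $\exp(-cA^{1+\eta})$, where $\eta>0$ is fixed.

We discard them. By Lemma 2, it suffices to show that what remains satisfies

$$\int\langle f\rangle\,dx\le e^{E_*+CA}(H+1).\tag{11}$$

If $\mu<2$, we may assume that $x$ has a $\mu$-chain. Then (10) gives $f\le h(x)e^{E_*+CA}$, and (11) follows. This settles $\gamma\le2/3$.

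For $\gamma>2/3$ we may take $2<\mu<m$. Choose $\eta>0$ with $\mu/3+10\eta<\min\{1,\gamma\}$, and put $\ell=A^{\mu/3+8\eta}$. Thus $\ell\ll A$ and $\beta\ell\ll1$. We shall show that a walk started at $x$ finds a well-connected low site before it has crossed a potential drop of order $A$.

**Step 1: cooling within distance $\ell$.** Set

$$\Delta=A^{1-5\eta},\qquad e_j=E_*+j\Delta,\qquad r_j=A^\eta G(e_j)^{-1/3},\qquad K=\lceil\ln A\rceil,$$

for $0\le j\le\lceil2A^{6\eta}\rceil$. Call a cube of side $\ell$ *cooling* if the following hold for all $j$ and all sites and ball centres within $2\ell$ of it:

- (a) all energies are at most $A^{1+\eta}$;
- (b) every ball of radius $r_j$ contains a site with $E\le e_j$;
- (c) no ball of radius $4Kr_j$ contains more than $K$ sites with $E\in(e_j,e_{j+2}]$.

The mean count in (b) is of order $A^{3\eta}$. Because $g/G\le C\sqrt{\ln A}/A$ above $E_*$, the mean count in (c) is below $A^{-\eta}$, even for a ball of twice the radius. A union bound over a grid of balls shows that a cube fails to be cooling with probability smaller than any power of $1/A$.

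*From a site in a cooling cube inside $B(x,R)$, the walk reaches a low site before moving a distance $\ell$, with probability at least $3/4$.*

To prove this, suppose the walk is at $y$ with $E_y\in(e_j,e_{j+1}]$. By (c), the energies of the sites in $B(y,4Kr_j)$ leave a gap of width $\Delta/(K+1)$ inside $(e_{j+1},e_{j+2}]$. While the walk is in this ball, above $e_j$ and below the gap, three rates compete:

- it descends to $E\le e_j$ at rate at least $e^{-2r_j}$, by (b);
- it makes hops longer than $3r_j$ at rate at most $A^Ce^{-3r_j}$, by (7);
- it crosses the gap by a shorter hop at rate at most $A^Ce^{-\Delta/(K+1)}$, by (2).

Since $A^\eta\le r_j\ll\Delta/K$, the descent comes first, except with probability $A^Ce^{-A^\eta}$. Until then the walk moves among at most $K$ sites by hops of length at most $3r_j$, so it moves at most $3Kr_j$. Summing over the $O(A^{6\eta})$ levels proves the claim.

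**Step 2: defects.** Let $Q$ be the cube of half-side $R/2$ around $x$. Tile it by cubes of side $\ell$ and, separately, by cubes of side $A$, one of them centred at $x$. Put

$$\kappa=(3-\mu)/2<1/2,\qquad N_v=A^{\mu-2+\eta},\qquad M=A^{(1+\mu)/2+\eta}=N_vA^{1+\kappa}.$$

Except with probability $\exp(-cA^{1+\eta})$:

- at most $A^{1+\eta}$ of the $\ell$-cubes are not cooling;
- at most $N_v$ of the $A$-cubes are *void*, meaning free of low Poisson sites;
- the Poisson sites of $Q$ with $E<-A^{1+\kappa}$ have $\sum|E|\le M$.

The first two statements are union bounds. They use, respectively, the independence of distant cubes and the void probability $\exp(-nA^{3-\mu})$. The third follows from Markov's inequality and $\langle\exp(\frac14A^{\kappa-1}\sum|E|)\rangle\le2$. We assume all three.

Call $d_y=|y-x|_\infty$ the *radius* of $y$. Shell $i$ consists of the $A$-cubes centred at radius $iA$. It is *sound* if $\sqrt{N_v}\le i\le R/4A$ and it has no void cube. Let $\mathcal S$ be the set of low sites in sound shells.

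From $y\in\mathcal S$ one can cross the cubes of its shell to the downstream face without stepping upstream. More than $N_v$ columns of cubes leave that face, so one of them reaches $\partial Q$ with no void cube. Following low sites along this route and then an escape path gives

$$\mathcal R_y\le e^{E_*+CA-\beta z_y}\qquad(y\in\mathcal S).\tag{12}$$

**Step 3: barriers.** Let $\mathcal B_0\subset[0,R/4]$ be the set of radii within $20\ell$ of those occupied by a non-cooling cube or an unsound shell. Its length is at most $C(\ell A^{1+\eta}+AN_v)$.

Consider a site $y\notin\mathcal S$ with $d_y\le R/5$. Let $a_y$ be the distance from $d_y$ to $[0,R/4]\setminus\mathcal B_0$. Moving radially and using (b), we find a site of $\mathcal S$ within $2a_y+\ell$ of $y$. Let $k_y$ be the total rate from $y$ into $\mathcal S$. Then (2) gives, for every hop of length $r$,

$$w_{yy'}\le k_y\exp(4a_y+2\ell+D_y-r/2),\tag{13}$$

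where $D_y=(E_*-E_y)^+$ for $y\ne x$, and $D_x=M$. For $y=x$ we used the second upper bound in (2), in which $E_x$ cancels against $k_x$. We also used $E_{y'}\ge-M$ inside $Q$ and $|E_{y'}|\le r/4$ outside.

Let $\mathcal B$ be the union of $\mathcal B_0$ and all the intervals $[d_y,\,d_y+8a_y+2D_y]$. Such an interval is a single point unless $d_y$ lies in a component $I$ of $\mathcal B_0$, and then $a_y\le|I|$. Moreover, $D_y>0$ only in the $O(N_v)$ unsound shells. By Step 2, the maxima of $D_y$ over the components therefore sum to at most $CN_vA^{1+\kappa}+2M$. Since $(1+\mu)/2\le1+\mu/3$,

$$|\mathcal B|\le C(\ell A^{1+\eta}+M)\le A/\beta.\tag{14}$$

Choose radii $b_1<\dots<b_N\le R/5$ outside $\mathcal B$, greedily, with spacing at least $12\ell$. For $d\le R/5$, at least $(d-|\mathcal B|)/13\ell$ of them lie in $[0,d]$. Also $b_N\ge R/6$.

Now run the walk without grounding, and stop it on $\mathcal S$. Every $y\notin\mathcal S$ with $d_y\le b_i$ satisfies $d_y+8a_y+2D_y\le b_i$. For $v\ge10\ell$, Eq. (13) and condition 1 then bound its rate of hopping beyond radius $b_i+v$ by $k_ye^{-v/4}$. Hence a walk started inside $b_i$ overshoots this radius by more than $v$ with probability at most $e^{-v/4}$.

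If it lands within $10\ell$ of $b_i$, it lands in a cooling cube, and all nearby low sites belong to $\mathcal S$. By Step 1, the walk therefore passes $b_{i+1}$ with probability at most $1/3$.

Fix $i_*\le N$. Let $q_i$ be the largest probability of passing $b_{i_*}$ from a site of radius at most $b_i$, with $q_i=1$ for $i\ge i_*$. Stopping at the first passage of $b_{i+1}$ gives

$$q_i\le\tfrac13q_{i+2}+\sum_{j\ge1}e^{-3\ell j}q_{i+2+j}.$$

Downward induction yields $q_i\le(2/3)^{i_*-i}$. So the walk from $x$ reaches radius $d\le R/5$ with probability at most

$$C\exp[-c(d-|\mathcal B|)/\ell].\tag{15}$$

**Step 4: the potential at $x$.** Away from $o$, the potential $u$ is harmonic in $\Lambda$ and zero outside, so it is subharmonic. Thus $u_x$ is at most the mean of $u_y=p_y\mathcal R_y$ at the site $y$ where the walk from $x$ first enters $\mathcal S$ or passes $b_N$.

For $y\in\mathcal S$ with $d_y\le b_N$, use (12). By (14), (15) and $\beta\ell\ll1$, the probability of stopping at $y$, multiplied by $e^{\beta d_y}$, is at most $e^{CA}$.

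For $d_y>b_N$, Eq. (15) and the overshoot bound make that probability at most $e^{-cd_y/\ell}$. This dominates the bound $\mathcal R_ye^{\beta z_x}\le d_y^C\exp(CA+C\sqrt{d_y}+\beta d_y)$ supplied by (8) and condition 2. Together,

$$f\le e^{E_*+CA}\sum_{y\ne x}p_y\,e^{-|y-x|/R}.$$

Each $p_y$ exceeds its value without the site $x$ by at most $h(x)$. Integrating over $x$, with condition 1 and $\langle\sum p_y\rangle\le1+nH$, proves (11). The upper bound in the Theorem follows.

*Validity of the classical transport energy for $\gamma\ge1$.*—We first show, for every $\gamma$, that the carrier visits many ordinary sites. By (6), (7), (9) and Lemma 2, the mean total length of all its hops is at most $e^{A^2}L$. This justifies the earlier statement about the exit face, since any other exit requires a length $L^2$. In the same way, hops longer than $R$ have mean total length at most $e^{A^2-R/2}L$.

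Fix a small $\xi>0$. Call a Poisson site $y$ *typical* if it is regular and no site of $B(y,R)$, including $y$, has $E<-A^{1+\xi}$. Then

$$\Big\langle\sum_{y\ {\rm typical},\ |y|<L/4}p_y\Big\rangle\ge cL/R.\tag{16}$$

To see this, tile space by cubes of side $R$. Call a cube bad if some site within $R$ of it has $E<-A^{1+\xi}$. Bad cubes have probability $o(1)$ and a finite range of dependence. Counting paths shows that, with probability tending to one as $L\to\infty$, every self-avoiding path of at least $L/10R$ touching cubes from the origin is at most half bad.

The trajectory, up to its exit from $B(o,L/5)$, contains such a path once its long hops are bridged by extra cubes. The mean number of bridging cubes is negligible. So is the mean number of visited irregular sites, by (6). This proves (16).

Now let $\gamma\ge1$ and $E_*=\varepsilon(3+\theta)$. Put $I(d)=\int_{B(o,d)}\langle h\rangle$. A typical site has $W_y\le A^C$, so $h\ge A^{-C}p_y$ within unit distance of it. Hence (16) gives $I(L/3)\ge A^{-C}L$. Since $H\le Le^{\mathcal L}$, some $d\in[L/3,L/2]$ satisfies $I(d+R)\le2I(d)$.

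Call $x$ *isolated* if no site $y$ within $R$ of it has $E_y<E_*-|y-x|/4$. Adding $y$ raises $h(x)$ by at most $h(y)$. By the Mecke formula, non-isolated points therefore contribute to $I(d)$ at most

$$2n\,I(d+R)\int G(E_*-|y|/4)\,dy\le CA^{-\theta}I(d).$$

So isolated regular points carry at least half of $I(d)$.

At such a point add a trap with $E\in[-A^2-1,-A^2]$. All hops into it from within distance $A^2$ are downhill. More distant sites contribute at most $A^Ce^{-A^2}\langle\mathcal T\rangle$ to $H$, which is negligible. Thus $\int\langle p_x\rangle dx\ge A^{-C}L$ over these points.

By (2) and (7), the trap has $W_x\le A^Ce^{-A^2-E_*}$. Such traps have density at least $A^{-C}e^{-A^2/2}$, so

$$\langle\mathcal T\rangle\ge A^{-C}L\,e^{A^2/2+E_*}.$$

As $\theta$ is arbitrary, this proves the Theorem for $\gamma\ge1$.

*Breakdown of the classical transport energy for $\gamma<1$.*—Fix $\mu\in(m,3)$ and $\xi>0$ with $\mu>m+20\xi$, and put $E_*=\varepsilon(\mu)$. We construct a trap that is fed by a chain, as in Ref. [8]. Here the chain climbs in energy while it descends in potential.

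Let $s=A^{\gamma+6\xi}\ll A$ and

$$\hat E_j=-A^{1+2\xi}+j\beta s/2 .$$

Let $J\le CA^{1-4\xi}$ be the last index with $\hat E_J\le E_*$. Given a site $y$, *slot* $j\le J$ consists of the positions within distance 1 of $y+js\hat z$ and the energies in $[\hat E_j-1,\hat E_j]$. Slot $J+1$, the trap, is placed in the same way but has energies in $[-A^2-1,-A^2]$. The product of the mean occupation numbers of the slots is at least

$$e^{-JA^{4\xi}}\,A^{-C}e^{-A^2/2}\ge e^{-A^2/2-CA}.\tag{17}$$

The *clearing* $\mathcal C(y)$ consists of the positions and energies with $E\ge-A^{1+\xi}$ that lie either

- within $2s$ of $y+js\hat z$, with $E\le\hat E_j+2s$, for some $j\le J$; or
- within $2A^{1+\xi}/(1-\beta_0)$ of $y+(J+1)s\hat z$, with $E\le E_*$.

Its mean number of sites is at most $C(Js^3+A^{3+3\xi})A^{-\mu}\le A$. So it is empty with probability at least $e^{-A}$. It lies inside $B(y,R)$. Because the chain starts so deep, the clearing also lies far downstream, where $\beta(z-z_y)\ge A^{1+2\xi}$.

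**Step 1: emptying the clearing does not hinder arrival.** Let $y$ be typical, and let $p_y^\circ$ be its visit probability once the sites in $\mathcal C(y)$ are deleted. This is at least the probability of visiting $y$ before any of those sites, so

$$p_y^\circ\ge p_y-\sum_{y'\in\mathcal C(y)}p_{y'}\,\mathcal R_{y'}/\mathcal R_y .$$

Here $1/\mathcal R_y\le\pi_yW_y\le A^C\exp(A^{1+\xi}+\beta z_y)$, and $\mathcal R_{y'}\le e^{CA-\beta z_{y'}}$ by (8). Each ratio is therefore at most $\exp(-A^{1+2\xi}/2)$. A given $y'$ lies in the clearing of at most $A^C$ typical sites. By Lemma 2, the total loss is negligible, and (16) remains true with $p_y^\circ$ in place of $p_y$.

**Step 2: the chain pumps the carrier into the trap.** Call $y$ *sparse* if condition 1 holds for all $k\ge R$ and $B(y,R)$ has no site below $-A^{1+\xi}$. Typical sites are sparse, and remain so when sites are deleted. Suppose that $y$ is sparse and its clearing is empty, and add one site to each slot.

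From $y$, the next hop goes to slot 1 with probability at least $e^{-CA}$. Along the chain, $U$ falls by $\beta s/2+O(1)$ per step, where $\beta s=\beta_0A^{6\xi}$. From slot $j\le J$, the rates compare as follows:

- the forward hop has rate at least $e^{-s-2}$;
- the hop to slot $j-1$ has rate at most $Ce^{-s-\beta s/2}$;
- every other hop has length or energy increase at least $2s-2$, so their total rate is at most $A^Ce^{-2s}$.

Each hop therefore goes forward with probability at least $1/2$. The trap is reached with probability at least $2^{-J}e^{-CA}p_y\ge e^{-C'A}p_y$, where $p_y$ is evaluated before the slots are filled.

Next consider the hops out of the trap. A hop to the chain raises $U$ by at least $A^2+E_*-3$. A hop to a site above $E_*$ raises the energy by at least $A^2+E_*$. All other sites of $B(y,R)$ have $E\ge-A^{1+\xi}$ and lie outside the clearing, so (2) bounds their rates by $e^{-A^2}$. More distant sites are negligible by (7). The trap thus holds the carrier for a mean time of at least $A^{-C}e^{A^2+E_*}$.

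**Step 3: counting.** Sum the time spent in the trap over all configurations consisting of a site $y$ with $|y|<L/4$ and $J+1$ slot sites, such that without the slot sites $y$ is sparse and $\mathcal C(y)$ is empty. A given trap admits at most $A^C$ choices of $y$. The site $y$ determines the chain, since no other site can occupy its slots. The sum is therefore at most $A^C\mathcal T$.

Apply the Mecke formula, with (17) and Step 2. Conditioning on an empty clearing is the same as deleting its sites, so Step 1 applies. We obtain

$$\langle\mathcal T\rangle\ge e^{-A^2/2-CA}\cdot e^{-A}\cdot e^{A^2+E_*}\cdot\frac{cL}{R}.$$

Thus $E_t\ge\varepsilon(\mu)-CA$ for every $\mu\in(m,3)$. This completes the proof of the Theorem. ∎

In conclusion, a transport energy describes the drift of dilute carriers throughout the range of fields considered, and at low temperature it equals

$$E_t=-\sigma\sqrt{(2m+o(1))\ln(\sigma/k_BT)}$$

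in physical units, with $m$ given by (4). To this accuracy, the Baranovskii and Arkhipov definitions are correct precisely for $\gamma\ge1$, that is, for $eF\lesssim\alpha(k_BT)^2/\sigma$. The single-hop failure reported in Ref. [5] therefore does not affect the weak-field drift at this order.

For $2/3<\gamma<1$, the transport energy rises to the level at which the field drop across the mean spacing of the deeper sites is comparable to $k_BT$. It then saturates at $-2\sigma\sqrt{\ln(\sigma/k_BT)}$. For all $\gamma<1$, the mobility lies below both its weak-field value and the classical prediction, by the factor

$$\exp\!\Big[-\big(\sqrt6-\sqrt{2m}+o(1)\big)\frac{\sigma}{k_BT}\sqrt{\ln\frac{\sigma}{k_BT}}\,\Big].$$

These statements are asymptotic in $\sigma/k_BT$ at fixed site density. They make no numerical prediction for $\sigma/k_BT\approx3$–$4$, where simulations find a mobility that rises with field [7]. They also concern independent carriers. A finite concentration would fill the rare traps responsible for the effect, and we have not treated that case.
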